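\documentclass{amsart}
\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\D{\mathbb{D}}
\def\Ncal{\mathcal{N}}
\def\Ccal{\mathcal{C}}
\def\Jcal{\mathcal{J}}
\def\dbar{\overline{\partial}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Proper embeddings of all open Riemann surfaces]
{Proper embeddings of all open Riemann surfaces into a small perturbation of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an almost K\"ahler structure on $\R^4$ in which every open Riemann surface is a properly embedded pseudoholomorphic curve. The structure is arbitrarily close to the flat K\"ahler structure of $\C^2$ in the uniform $\Ccal^k$ topology, and is asymptotic to it at infinity. Thus the Forster--Bell--Narasimhan conjecture holds for all topological and conformal types after one arbitrarily small perturbation of the target. The conjecture for the standard structure is not settled here.
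\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every open Riemann surface is biholomorphic to a closed complex curve in $\C^3$. Forster \cite{Fo} and Bell and Narasimhan \cite{BN} conjectured that $\C^2$ suffices. This is unknown even for the complement of a point, or of a small disc, in a general compact surface of large genus; see \cite{AF} for a recent account.

The known positive results concern special conformal types. They cover finitely connected planar domains without punctures \cite{GS}, circled domains in the sphere \cite{FW2}, finitely connected domains without punctures in tori \cite{Wo}, and complements of certain countable sets \cite{KP} and Cantor sets \cite{Or,DW,AF}. Forstneri\v c and Wold \cite{FW1} showed that the interior of a compact bordered Riemann surface embeds properly as soon as the compact surface embeds, but it is not known that the latter always happens.

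Two theorems of Alarc\'on and L\'opez apply to arbitrary open surfaces, each giving up one feature of the problem. The first \cite{AL1}, which extends work of \v Cerne and Forstneri\v c \cite{CF} and is our starting point, gives up the conformal structure: every open Riemann surface contains a domain homeomorphic to it that embeds properly in $\C^2$. The second \cite{AL2} gives up the Cauchy--Riemann equations: every open Riemann surface embeds properly in $\R^4$ by harmonic functions.

In this paper we keep the conformal structure of the surface and perturb the Cauchy--Riemann equations of the target. The perturbation is arbitrarily small, and the same one works for all surfaces. Let $J_0$ and $\omega_0$ be the standard complex structure and symplectic form of $\C^2$.

\begin{quote}
{\bf Main Theorem.} {\em Let $k\in\N$ and $\epsilon>0$, and let $\theta:[0,\infty)\to(0,1)$ be a continuous function with $r\theta(r)\to\infty$ as $r\to\infty$. There are a smooth almost complex structure $J$ on $\C^2$ and a symplectic form $\omega$ compatible with $J$ such that:
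\begin{enumerate}[\rm (i)]
\item every open Riemann surface admits a proper $J$-holomorphic embedding into $\C^2$;
\item $\|D^j(J-J_0)(p)\|<\theta(\|p\|)$ and $\|D^j(\omega-\omega_0)(p)\|<\epsilon$ for all $p\in\C^2$ and $0\le j\le k$;
\item $J-J_0$, $\omega-\omega_0$ and all their derivatives tend to zero at infinity;
\item $J=J_0$ outside a locally finite union of pairwise disjoint compact sets, which can be chosen to miss any given compact set.
\end{enumerate}}
\end{quote}

Since $J$-holomorphic curves are calibrated by $\omega$, every open Riemann surface is a properly and conformally embedded area-minimizing surface for the single metric $\omega(\cdot,J\cdot)$, which is as close as we wish to the Euclidean one. For compact bordered surfaces we also get a generic statement. Let $\Jcal$ be the space of smooth almost complex structures $J$ on $\C^2$ such that $\sup\|J-J_0\|<1$ and $J-J_0$ tends to zero at infinity with all its derivatives. It is a Baire space for the topology of uniform convergence of each derivative.

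\begin{corollary}\label{co:generic}
For all $J$ in a residual subset of $\Jcal$, every compact bordered Riemann surface admits a $J$-holomorphic embedding into $\C^2$.
\end{corollary}

These results fall short of the conjecture. Our construction does not make $J$ integrable, and we do not know how to remove the perturbation. They do show that the conjecture cannot be refuted by an argument that is stable under the perturbations in (ii) and (iii). Notice also that (iv) cannot be improved to compact support without solving the conjecture for bordered surfaces. Indeed, an open Riemann surface may contain a divergent sequence of copies of a given compact bordered surface, and one of them would then be embedded holomorphically.

The proof first produces an almost complex structure, not yet small, for which the projection $(z,w)\mapsto w$ is holomorphic. The Main Lemma extends an embedded pseudoholomorphic curve to an arbitrary larger Riemann surface, and changes the structure only where $|w|$ is as large as we like. This last feature allows us to carry out countably many extensions independently of one another. All open Riemann surfaces are branches of one countable tree of such extensions. Finally, a holomorphic automorphism of $\C^2$ stretches the perturbation until it is small.

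Several ingredients are borrowed. Moving a boundary by shears in alternating directions is in the spirit of \cite{GS}, and the induction along one branch follows the pattern of \cite{AL1}. Embeddings with only one holomorphic coordinate appear in \cite{AL2}. Separating the sheets of a branched covering by a smooth function is the usual construction of braided surfaces \cite{Ru}, and making such a surface pseudoholomorphic by rescaling is familiar from the theory of Hurwitz curves \cite{KK}. (In general the separating function cannot be made holomorphic; see \cite{Jo}.) The final automorphism is of the kind used for tame sets in \cite{RR}, and $\omega$ is found by a standard perturbation argument, cf.\ \cite{Do}.

\section{Preliminaries}\label{sec:prelim}

We write $(z,w)$ for the coordinates of $\C^2$ and also for the components of a map into $\C^2$. We set $\D(r)=\{\zeta\in\C:|\zeta|<r\}$. Throughout, $\Ncal$ is a connected open Riemann surface with a smooth conformal metric, which is used to define $\Ccal^j$ norms. A {\em region} is a compact subsurface with smooth boundary. A map on a compact set is called smooth, holomorphic or an embedding if it is so on some neighborhood of the set.

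A compact set $K\subset\Ncal$ is {\em Runge} if no component of $\Ncal\setminus K$ is relatively compact. A domain $U\subset\Ncal$ is {\em Runge} if no component of $\Ncal\setminus U$ is compact. By the Behnke--Stein theorem \cite{BS}, a holomorphic function on a Runge compact set can be approximated near that set by holomorphic functions on $\Ncal$, and $U$ is Runge if and only if $\mathcal O(\Ncal)$ is dense in $\mathcal O(U)$. Hence a Runge compact subset of a Runge domain is Runge in $\Ncal$, and a Runge domain is Runge in every domain containing it.

The Cauchy kernel of \cite{BS} gives a linear operator $T$ from smooth compactly supported $(0,1)$-forms on $\Ncal$ to smooth functions on $\Ncal$, with $\dbar T\varphi=\varphi$. For every compact $K$ and all $\varphi$ supported in $K$,
\begin{equation}\label{eq:T}
\|T\varphi\|_{\Ccal^j(K)}\le C\|\varphi\|_{\Ccal^j},\qquad \|T\varphi\|_{\Ccal^0(K)}\le C\|\varphi\|_{L^3},
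\end{equation}
where $C$ depends only on $K$ and $j$.

Given a smooth function $\beta:\C^2\to\C$, let $J_\beta$ be the almost complex structure whose $(1,0)$-forms are spanned by $dw$ and $dz-\beta\,d\bar w$. Then $J_\beta-J_0$ depends linearly on $\beta$, and a map $F=(z,w)$ is $J_\beta$-holomorphic if and only if
\begin{equation}\label{eq:CR}
\dbar w=0,\qquad \dbar z=\beta(z,w)\,d\bar w.
\end{equation}
Let $\Omega_\beta$ be the interior of the set where $\partial\beta/\partial z=\partial\beta/\partial\bar z=0$. It contains $\C^2\setminus\supp\beta$, and $\beta$ is constant on every segment in $\Omega_\beta$ parallel to the $z$-axis.

\begin{definition}
A smooth map $F=(z,w)$ on a compact set $K\subset\Ncal$ is a {\em $\beta$-map} if it satisfies \eqref{eq:CR} near $K$ and $F(K)\subset\Omega_\beta$.
\end{definition}

A $\beta$-map remains a $\beta$-map when a sufficiently small holomorphic function is added to $z$. A change of $w$ can be compensated as follows.

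\begin{lemma}\label{lem:correct}
Let $\beta\in\Ccal_c^\infty(\C^2)$ be supported in $\{|z|<s\}$. Let $F=(z,w)$ be a $\beta$-map on a region $K$ with $F(\partial K)\cap\supp\beta=\emptyset$, and set $P=\{x\in K:|z(x)|\le s+1\}$. There are $d_0,C>0$ with the following property. If $w'$ is holomorphic on $K$ and $d:=\|w'-w\|_{\Ccal^2(P)}<d_0$, then there is a function $z'$ such that $(z',w')$ is a $\beta$-map on $K$ and $\|z'-z\|_{\Ccal^1(K)}\le Cd$.
\end{lemma}

\begin{proof}
The form $\varphi=\beta(z,w')\,d\bar w'-\beta(z,w)\,d\bar w$ on $K$ vanishes where $|z|\ge s$. For small $d$ it also vanishes near $\partial K$, and $\|\varphi\|_{\Ccal^1}=O(d)$. Extend it by zero and put $z'=z+T\varphi$. Then $\|z'-z\|_{\Ccal^1(K)}=O(d)$ by \eqref{eq:T}, and $\dbar z'=\beta(z,w')\,d\bar w'$ near $K$.

If $d$ is small, the segment from $(z,w')$ to $(z',w')$ lies in $\Omega_\beta$ at every point of $K$. On $P$ this is because it is close to the compact set $F(K)\subset\Omega_\beta$, and off $P$ because it lies in $\{|z|>s\}$. Therefore $\beta(z,w')=\beta(z',w')$ near $K$.
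\end{proof}

\begin{remark}\label{re:stable}
Let $(z,w)$ be an embedding of a connected region $M$, with $w$ holomorphic and nonconstant. If $z'$ is close enough to $z$ in $\Ccal^0(M)$, and in the $\Ccal^1$ norm on a fixed neighborhood of the critical points of $w$, then $(z',w)$ is an embedding. Indeed, it embeds a fixed smaller neighborhood of each critical point, and it is an immersion wherever $dw\ne0$. The pairs $x\neq y$ with $w(x)=w(y)$ that do not lie together in one of these neighborhoods form a compact set, on which $|z(x)-z(y)|$ has a positive minimum.
\end{remark}

We shall also need the following topological fact.

\begin{lemma}\label{lem:lift}
Let $w$ be holomorphic on a connected region $M$, with $|w|=R$ and $dw\neq0$ on $\partial M$. Let $0<r<R$, assume that $w$ has no critical value of modulus $r$, and set $E=\{x\in M:|w(x)|\le r\}$. Let $z$ be a smooth function on $E$ such that $(z,w)$ embeds $E$. Then there is a smooth function $\tilde z$ on $M$, equal to $z$ near $E$, such that $(\tilde z,w)$ embeds $M$ and $\tilde z$ is holomorphic on the preimage under $w$ of a neighborhood of each critical value of modulus greater than $r$.
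\end{lemma}

\begin{proof}
The map $w:M\to\overline\D(R)$ is a finite branched covering. Take $r_1>r$ so close to $r$ that $(z,w)$ embeds $\{|w|\le r_1\}$ and no critical value has modulus in $[r,r_1]$. Choose small disjoint closed discs $\Delta_i\subset\{r_1<|w|<R\}$ centered at the remaining critical values. Join the circle $\{|w|=r_1\}$ to each $\partial\Delta_i$ by an arc $\sigma_i$, the arcs being pairwise disjoint and otherwise disjoint from all these discs. Put $Y=\overline\D(r_1)\cup\bigcup_i(\sigma_i\cup\Delta_i)$.

The set $w^{-1}(\Delta_i)$ is a finite union of disjoint discs, and we define $z$ there to be any holomorphic embedding into $\C$. Over $\sigma_i$ the covering is trivial. Since the space of ordered $n$-tuples of distinct points of $\C$ is path connected, $z$ extends continuously to $w^{-1}(Y)$ so as to be injective on every fibre of $w$.

There is a deformation retraction of $\overline\D(R)$ onto $Y$ in which the points outside $Y$ never enter the interiors of $\overline\D(r_1)$ and the $\Delta_i$. It lifts to a retraction $\varrho:M\to w^{-1}(Y)$ that maps fibres bijectively onto fibres. So $z\circ\varrho$ is continuous and injective on every fibre. Approximate it uniformly by a smooth function $\tilde z$, without changing it near $E$ or over slightly smaller discs $\Delta_i'\subset\Delta_i$. Outside $\D(r)$ and the interiors of the $\Delta_i'$ the covering is unbranched, so a close enough approximation is still injective on fibres. Finally, $(\tilde z,w)$ is an immersion, because either $dw\ne0$ or $\tilde z=z$ near a given point.
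\end{proof}

\section{Main Lemma}\label{sec:lemma}

\begin{definition}\label{def:adm}
Let $\beta\in\Ccal^\infty_c(\C^2)$. A triple $(K,R,F)$ is {\em $\beta$-admissible} in $\Ncal$ if
\begin{itemize}
\item $K\subset\Ncal$ is a connected Runge region, and $F=(z,w)$ is a $\beta$-map on $K$ and an embedding;
\item $|w|=R>0$ and $dw\neq0$ on $\partial K$, so that $|w|<R$ on $K^\circ$;
\item $\supp\beta$ does not meet $\{|w|=R\}$.
\end{itemize}
\end{definition}

In the next lemma the number $s$ is arbitrarily large and is independent of the surface. Also, $\beta$ may be nonzero on both sides of the hypersurface $\{|w|=R\}$. Both points are essential in Section \ref{sec:theorem}.

\begin{lemma}\label{lem:main}
Let $\beta\in\Ccal^\infty_c(\C^2)$ and let $(K,R,F)$ be $\beta$-admissible in $\Ncal$. Let $L\subset\Ncal$ be compact, let $\xi>0$, and let $s>R+2$ be such that $\supp\beta\subset\D(s)\times\D(s)$. Then there are $\gamma\in\Ccal^\infty_c(\C^2)$ and a $(\beta+\gamma)$-admissible triple $(\hat K,\hat R,\hat F)$ in $\Ncal$ such that:
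\begin{enumerate}[\rm ({L}.1)]
\item $K\cup L\subset\hat K^\circ$ and $\hat R>s$;
\item $\|\hat F-F\|_{\Ccal^1(K)}<\xi$;
\item $\|\hat F\|>R-1$ on $\hat K\setminus K^\circ$;
\item $\supp\gamma\subset\{(z,w): s<|w|<\hat R,\ w\notin(-\infty,0]\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\xi<1$. The first two steps push the boundary beyond $\{|w|=s\}$ without changing $\beta$. The third extends $w$, the fourth extends $z$, and the fifth defines $\gamma$.

\smallskip
\noindent{\bf Step 1: a shear in the $z$-direction.}
Take $\delta>0$ so small that $\beta=0$ on $\{R-\delta\le|w|\le R+3\delta\}$. Decreasing $\delta$, we can attach a closed collar to $K$ and get a connected Runge region $K^*$ on which $F$ is still a $\beta$-map and an embedding, with $R\le|w|\le R+2\delta$ on $K^*\setminus K^\circ$ and $|w|=R+2\delta$ on $\partial K^*$. For $n\in\N$ put
\[
z_1=z+\Big(\frac{w}{R+\delta}\Big)^n,\qquad F_1=(z_1,w),\qquad \rho=\frac12\Big(\frac{R+2\delta}{R+\delta}\Big)^n.
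\]
The map $F_1$ embeds $K^*$, since it is $F$ followed by a shear. For large $n$ it is a $\beta$-map on $K^*$. Indeed, on $K$ we have added a small holomorphic function to $z$, and near the collar $\beta(\cdot,w)$ vanishes identically. Fix $n$ so large that, in addition, $\|F_1-F\|_{\Ccal^1(K)}<\xi/4$, $\rho\ge 8(s+1)$, and
\begin{equation}\label{eq:rho}
|z_1|\le\rho/2\ \text{ on }K,\qquad |z_1|\le3\rho\ \text{ on }K^*,\qquad |z_1|\ge3\rho/2\ \text{ on }\partial K^*.
\end{equation}

\smallskip
\noindent{\bf Step 2: a corrected shear in the $w$-direction.}
For $m\in\N$ let $h_m=(z_1/\rho)^m$. In this step the implied constants do not depend on $m$. The form $\dbar h_m$ on $K^*$ is supported in the fixed compact set $F_1^{-1}(\supp\beta)\subset K^\circ$, where $|z_1|<s$. We extend it by zero and define a holomorphic function on $K^*$ by
\[
w_2=w+h_m-T\dbar h_m.
\]
Let $P=\{x\in K^*:|z_1(x)|\le s+1\}$. Since $(s+1)/\rho\le1/8$, \eqref{eq:T} gives
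\[
\|T\dbar h_m\|_{\Ccal^2(K^*)}=O(m^38^{-m}),\qquad \|w_2-w\|_{\Ccal^2(P)}=O(m^38^{-m}).
\]
For large $m$, Lemma \ref{lem:correct} provides a $\beta$-map $F_2=(z_2,w_2)$ on $K^*$ with $\|z_2-z_1\|_{\Ccal^1(K^*)}=O(m^38^{-m})$. As $|z_1|,|z_2|\le4\rho$ on $K^*$, it follows that
\[
\|(z_1/\rho)^m-(z_2/\rho)^m\|_{\Ccal^1(K^*)}=O(m^24^m)\cdot O(m^38^{-m})\longrightarrow0.
\]
Let $S_m$ be the automorphism $(z,w)\mapsto(z,w-(z/\rho)^m)$ of $\C^2$. We have shown that
\[
S_m\circ F_2=\big(z_2,\ w+(z_1/\rho)^m-(z_2/\rho)^m-T\dbar h_m\big)\longrightarrow F_1\quad\text{in }\Ccal^1(K^*).
\]
Hence $F_2$ is an embedding of $K^*$ for large $m$.

On $\{|z_1|\le\rho/2\}$, which contains $K$, we have $F_2\to F_1$ in $\Ccal^1$. On the rest of $K^*$ we have $|z_2|>\rho/2-1>s$ for large $m$. On $\partial K^*$, \eqref{eq:rho} gives $|w_2|\to\infty$ uniformly. So we can fix $m$ such that
\begin{enumerate}[\rm ({a}.1)]
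\item $\|F_2-F\|_{\Ccal^1(K)}<\xi/2$;
\item $\|F_2\|>R-\frac12$ on $K^*\setminus K^\circ$;
\item $|w_2|>s+2$ on $\partial K^*$.
\end{enumerate}
In particular, $F_2(\partial K^*)$ misses $\supp\beta$.

\smallskip
\noindent{\bf Step 3: extension of $w$.}
Choose a connected Runge region $N$ with real-analytic boundary such that $K^*\cup L\subset N^\circ$. Each of the finitely many components of $N^\circ\setminus K^*$ has finite genus. In each of them choose finitely many disjoint smooth Jordan curves whose complement in that component is connected and planar. Let $X$ be the union of all these curves. Removing $X$ does not disconnect any component of $\Ncal\setminus K^*$, so $K^*\cup X$ is Runge. Hence there is $w_3\in\mathcal O(\Ncal)$, as close as desired to $w_2$ in $\Ccal^2(K^*)$, with $|w_3|>s+2$ on $X$.

Let $N_1\subset N^\circ$ be a connected compact set whose interior contains $K^*\cup X\cup L$. By Ahlfors' theorem \cite{Ah} there is a nonconstant holomorphic function on $N$ of modulus one on $\partial N$. Multiplying it by a constant slightly greater than one and approximating, we get $v\in\mathcal O(\Ncal)$ with $\max_{N_1}|v|<1<\min_{\partial N}|v|$. Set
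\[
A=1+\max\{s+1,\ \textstyle\max_{N_1}|w_3|\},\qquad \hat w=w_3+v^\ell.
\]
For large $\ell$, the function $\hat w$ is as close as desired to $w_3$ on $N_1$, and $|\hat w|<A$ on $N_1$ while $|\hat w|>A+1$ on $\partial N$.

We make both approximations so close that the following hold. The function $z_3$ is provided by Lemma \ref{lem:correct} applied to $F_2$.
\begin{enumerate}[\rm ({b}.1)]
\item $F_3=(z_3,\hat w)$ is a $\beta$-map on $K^*$ and an embedding, and $\|F_3-F_2\|_{\Ccal^1(K^*)}<\xi/4$;
\item $|\hat w|>s+1$ on $\partial K^*\cup X$.
\end{enumerate}
By (a.1) and (b.1) we also have $|\hat w|<R+1<s$ on $K$.

Choose $A<\hat R<R'<A+1$ such that no critical value of $\hat w|_N$ has modulus in $[\hat R,R']$. Let $M$ be the component of $\{|\hat w|\le R'\}$ that contains $N_1$. It is a region in $N^\circ$. The set $\hat K=\{x\in M:|\hat w(x)|\le\hat R\}$ is obtained from $M$ by removing a collar, so it is a connected region and a component of $\{|\hat w|\le\hat R\}$. By the maximum principle, a relatively compact component of $\Ncal\setminus\hat K$ would belong to that same component of $\{|\hat w|\le\hat R\}$, which is absurd. So $\hat K$ is Runge. It satisfies (L.1).

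\smallskip
\noindent{\bf Step 4: extension of $z$.}
Choose $r\in(s,s+1)$ which is not the modulus of a critical value of $\hat w|_M$, and let $E=\{x\in M:|\hat w(x)|\le r\}$. By (b.2), $E$ is the disjoint union of the compact sets
\[
E_0=E\cap K^*\supset K\qquad\text{and}\qquad E_1=E\setminus K^*\subset N^\circ\setminus(K^*\cup X).
\]
The set $N^\circ\setminus(K^*\cup X)$ is a finite union of planar domains, and each of them embeds holomorphically in $\C$ by Koebe's theorem. Translating these embeddings, we get a holomorphic embedding $z_4:E_1\to\C$ with $|z_4|>s+1+\max_{K^*}|z_3|$. Put $z_4=z_3$ near $E_0$. Then $(z_4,\hat w)$ embeds $E$, and it is a $\beta$-map on $E$ because the image of $E_1$ misses $\supp\beta$. Since $r>s$, the function $z_4$ is holomorphic near $\partial E$.

Let $z_5$ be the extension of $z_4$ to $M$ given by Lemma \ref{lem:lift}. Define $\alpha=\dbar z_5$ on $M\setminus E$ and $\alpha=0$ on $E$. This smooth form vanishes near $E$ and over a neighborhood of every critical value of $\hat w|_M$.

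We now correct $z_5$ over the compact set $\Gamma=\partial\D(\hat R)\cup[-\hat R,0]$. Take smooth functions $\psi_j:\C\to[0,1]$, equal to one near $\Gamma$ and supported within distance $1/j$ of $\Gamma$. For large $j$ the form $(\psi_j\circ\hat w)\,\alpha$ has compact support in $M^\circ$, and its $L^3$ norm tends to zero. By \eqref{eq:T}, the functions $u_j=T\big((\psi_j\circ\hat w)\,\alpha\big)$ tend to zero uniformly on $M$. They are holomorphic on a fixed neighborhood of $E$ and of the critical points of $\hat w$, so they tend to zero there in $\Ccal^1$.

For large $j$ set $\hat z=z_5-u_j$ and $\hat F=(\hat z,\hat w)$. By Remark \ref{re:stable}, $\hat F$ embeds $M$. It is a $\beta$-map on $E$, and we may assume that $\|u_j\|_{\Ccal^1(E)}<\xi/4$. Now (a.1) and (b.1) give (L.2). Property (L.3) holds on $E_0\setminus K^\circ$ by (a.2) and (b.1), on $E_1$ because $|\hat z|>s$ there, and on $\hat K\setminus E$ because $|\hat w|>s$ there.

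\smallskip
\noindent{\bf Step 5: the new coefficient.}
Near $\hat K$ we have
\[
\dbar\hat z-\beta(\hat F)\,d\overline{\hat w}=(1-\psi_j\circ\hat w)\,\alpha.
\]
On $\hat K$ the right-hand side equals $b\,d\overline{\hat w}$ for a smooth function $b$ with compact support in $\hat K^\circ$. The compact set $G=\hat w(\supp b)$ lies in $\{r<|w|<\hat R\}\setminus(-\infty,0]$ and contains no critical value of $\hat w|_{\hat K}$. Choose $d>0$ such that the values of $\hat z$ at distinct points of any fibre of $\hat w|_{\hat K}$ over $G$ are more than $4d$ apart. Let $\chi\in\Ccal_c^\infty(\D(2d))$ be equal to one on $\D(d)$, and define
\[
\gamma(z,w)=\sum_{x\in\hat K,\ \hat w(x)=w}b(x)\,\chi\big(z-\hat z(x)\big).
\]
The covering $\hat w|_{\hat K}$ is unbranched near $G$, and $\gamma=0$ when $w\notin G$. Thus $\gamma\in\Ccal^\infty_c(\C^2)$ and (L.4) holds.

Let $x\in\hat K$. If $\hat w(x)\in G$, then near $\hat F(x)$ only the sheet through $x$ contributes to the sum, and its factor $\chi$ equals one. If $\hat w(x)\notin G$, then $\gamma$ vanishes near $\hat F(x)$ and $b(x)=0$. In both cases $\hat F(x)\in\Omega_\gamma$ and $\gamma(\hat F(x))=b(x)$. Also $\hat F(\hat K)\subset\Omega_\beta$. Hence $\hat F$ is a $(\beta+\gamma)$-map on $\hat K$. Since $\supp(\beta+\gamma)\subset\{|w|<\hat R\}$, the triple $(\hat K,\hat R,\hat F)$ is $(\beta+\gamma)$-admissible.
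\end{proof}

\section{Main Theorem}\label{sec:theorem}

We begin by organizing all open Riemann surfaces into one countable tree. By the Gunning--Narasimhan theorem \cite{GN}, each $\Ncal$ admits a local biholomorphism $\pi:\Ncal\to\C$. A {\em cell} is a relatively compact domain $C\subset\Ncal$ such that $\pi$ is injective near $\overline C$ and $\pi(C)$ is a disc with rational radius and center in $\Q+i\Q$. The cells form a basis of the topology.

\begin{lemma}\label{lem:cells}
There are cells $C_1,C_2,\ldots$ and integers $k_1<k_2<\cdots$ such that the sets $U_n=C_1\cup\cdots\cup C_{k_n}$ are Runge domains with $\overline U_n\subset U_{n+1}$ and $\bigcup_nU_n=\Ncal$.
\end{lemma}

\begin{proof}
It suffices to show that every connected compact set lies in a Runge domain which is a finite union of cells. Cover the set by finitely many cells that meet it, and let $V$ be their union. The boundaries of two cells either coincide or meet in finitely many points. So $\partial V$, and hence $\Ncal\setminus V$, has finitely many components. The union $V'$ of $V$ with the compact components of $\Ncal\setminus V$ is therefore a Runge domain. The compact set $V'\setminus V$ is covered by finitely many cells contained in $V'$.
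\end{proof}

The {\em record of length $n$} of such an exhaustion consists of the integers $k_1,\ldots,k_n$, the list of discs $\pi(C_1),\ldots,\pi(C_{k_n})$, and the set of pairs $i,j\le k_n$ with $C_i\cap C_j\neq\emptyset$. For such a pair, the inverses of $\pi|_{C_i}$ and $\pi|_{C_j}$ agree on the whole connected set $\pi(C_i)\cap\pi(C_j)$. Thus the record determines, by gluing, the Riemann surfaces $U_1\subset\cdots\subset U_n$ and the function $\pi$ on them. We give them the metric $|d\pi|$. Truncating a record of length $n\geq2$ gives its {\em parent}, of length $n-1$. As $\Ncal$, $\pi$ and the exhaustion vary, only countably many records occur.

The main step is the following theorem, in which the perturbation is not yet required to be small.

\begin{theorem}\label{th:main}
There are numbers $s_1>3$, $R_t>s_t$ and $s_{t+1}>R_t+2$, and functions $\beta_t\in\Ccal^\infty_c(\C^2)$, $t\in\N$, with
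\begin{equation}\label{eq:supp}
\supp\beta_t\subset\{(z,w): s_t<|w|<R_t,\ w\notin(-\infty,0]\},
\end{equation}
such that, for $\beta=\sum_t\beta_t$, every open Riemann surface admits a proper $J_\beta$-holomorphic embedding into $\C^2$.
\end{theorem}

\begin{proof}
Enumerate all records as $\tau_1,\tau_2,\ldots$, each one after its parent. Write $\beta^t=\beta_1+\cdots+\beta_t$ and $\beta^0=0$. We construct by induction the data $s_t,R_t,\beta_t$ of the statement, a number $\epsilon_t\in(0,\frac12]$, and a $\beta^t$-admissible triple $(K_t,R_t,F_t)$ in the last surface $U_n$ of the record $\tau_t$. We require that
\begin{enumerate}[\rm (A$_t$)]
\item every $\Ccal^1$ map within $2\epsilon_t$ of $F_t$ in $\Ccal^1(K_t)$ is an injective immersion on $K_t$;
\end{enumerate}
and, if $\tau_t$ has length $n\ge2$ and parent $\tau_p$, that
\begin{enumerate}[\rm (A$_t$)]
\setcounter{enumi}{1}
\item $K_p\cup\overline U_{n-1}\subset K_t^\circ$;
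\item $\|F_t-F_p\|_{\Ccal^1(K_p)}<\epsilon_p$ and $\epsilon_t\le\epsilon_p/2$;
\item $\|F_t\|>R_p-1$ on $K_t\setminus K_p^\circ$.
\end{enumerate}

Suppose that this has been done for all indices less than $t$. Choose $s_t>3$, with $s_t>R_{t-1}+2$ if $t\geq2$, such that $\supp\beta^{t-1}\subset\D(s_t)\times\D(s_t)$.

If $\tau_t$ has length one, take a closed coordinate disc $K=\{|\zeta|\le1\}$ in $U_1$. The triple $(K,1,(0,\zeta))$ is $\beta^{t-1}$-admissible, since $\beta^{t-1}=0$ on $\{|w|\le3\}$. Apply Lemma \ref{lem:main} to it, with $s=s_t$, $L=\emptyset$ and $\xi=1$.

Otherwise let $\tau_p$ be the parent of $\tau_t$. The region $K_p$ is Runge in $U_{n-1}$, and hence in $U_n$. The functions $\beta_{p+1},\ldots,\beta_{t-1}$ vanish on $\{|w|\le R_p+2\}$. So $(K_p,R_p,F_p)$ is $\beta^{t-1}$-admissible in $U_n$. Apply Lemma \ref{lem:main} to it, with $s=s_t$, $L=\overline U_{n-1}$ and $\xi=\epsilon_p$.

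In both cases set $\beta_t=\gamma$ and $(K_t,R_t,F_t)=(\hat K,\hat R,\hat F)$, and then choose $\epsilon_t$ small enough. Properties (L.1)--(L.4) give \eqref{eq:supp} and the required conditions, and the induction is complete. The sum $\beta$ is locally finite. It equals $\beta^t$ on $\{|w|\le R_t+2\}$, so each $F_t$ is $J_\beta$-holomorphic near $K_t$.

Now let $\Ncal$ be any open Riemann surface. Exhaust it as in Lemma \ref{lem:cells}, and let $\tau_{t_n}$ be the resulting record of length $n$. Then $\tau_{t_n}$ is the parent of $\tau_{t_{n+1}}$, and the regions $K_{t_n}$ are identified with subsets of $\Ncal$. By (B) they exhaust $\Ncal$. By (C) the maps $F_{t_n}$ converge in $\Ccal^1$ on compact sets to a map $F:\Ncal\to\C^2$ with
\[
\|F-F_{t_n}\|_{\Ccal^1(K_{t_n})}<2\epsilon_{t_n}\le1\qquad\text{for all }n.
\]
The limit satisfies \eqref{eq:CR}, so it is smooth by elliptic regularity. By (A) it is an injective immersion. By (D) we have $\|F\|>R_{t_n}-2$ on $K_{t_{n+1}}\setminus K_{t_n}^\circ$. Since $R_{t_n}\to\infty$, the map $F$ is proper.
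\end{proof}

\begin{proof}[Proof of the Main Theorem]
We first construct $J$ and then $\omega$. Let $\kappa>0$ be a small number, to be specified at the end.

\smallskip
\noindent{\bf The almost complex structure.}
Let $\beta=\sum\beta_t$ be given by Theorem \ref{th:main}. By \eqref{eq:supp} there are $b_t>0$ and $\delta_t\in(0,\pi)$ such that $\supp\beta_t$ lies in the interior of $\overline\D(b_t)\times Z_t$, where
\[
Z_t=\{w\in\C: s_t\le|w|\le R_t,\ |\arg w|\le\pi-\delta_t\}.
\]
Choose numbers $c_t>0$ increasing so fast that the closed discs $\Delta_t=\{|z-c_t|\le b_t+1\}$ lie in pairwise disjoint closed annuli centered at the origin, whose radii increase to infinity.

For $\mu_t>1$ consider the affine map $\Lambda_t(z,w)=(z+c_t,\mu_tw)$. Then
\begin{equation}\label{eq:stretch}
(\Lambda_t)_*J_{\beta_t}=J_{\tilde\beta_t},\qquad\text{where}\quad \tilde\beta_t(z,w)=\mu_t^{-1}\beta_t(z-c_t,w/\mu_t).
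\end{equation}
Fix $t$ and let $\mu_t\to\infty$. The function $\tilde\beta_t$ and each of its derivatives are $O(1/\mu_t)$. Its support has volume $O(\mu_t^2)$, so each of its Sobolev norms $W^{j,5}$ is $O(\mu_t^{-3/5})$. On the support we have $\mu_t\le\|p\|=O(\mu_t)$. Since $r\theta(r)\to\infty$, we can fix $\mu_t$ so large that $H_t=J_{\tilde\beta_t}-J_0$ is supported outside the given compact set in (iv) and satisfies
\begin{equation}\label{eq:Ht}
\|D^jH_t(p)\|<\min\{\theta(\|p\|),2^{-t}\kappa\}\ \ (j\le k+t),\qquad \|H_t\|_{W^{k+t,5}}<2^{-t}\kappa.
\end{equation}

Let $\nu_t>0$ be any sequence. There are entire functions $c$ and $m$ on $\C$ with
\[
|c-c_t|<\nu_t\ \text{ on }Z_t,\qquad |m-\log\mu_t|<\nu_t\ \text{ on }\Delta_t,\qquad t\in\N.
\]
Indeed, $Z_t$ is disjoint from the disc $\overline\D(R_{t-1}+1)$, which contains $Z_1,\ldots,Z_{t-1}$, and their union has connected complement. Runge's theorem then yields $c$ as a series of polynomials, of which the $t$-th is very small on that disc and corrects the partial sum on $Z_t$. The same argument yields $m$. Define an automorphism of $\C^2$ and an almost complex structure by
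\[
\Theta(z,w)=\big(z+c(w),\ w\,e^{m(z+c(w))}\big),\qquad J=\Theta_*J_\beta.
\]
Composing with $\Theta$ the embeddings of Theorem \ref{th:main}, we get (i).

Since $\Theta$ is holomorphic, $J-J_0=\sum_tH'_t$, where $H_t'=\Theta_*J_{\beta_t}-J_0$. The supports $\Theta(\supp\beta_t)$ are pairwise disjoint and locally finite. As $\nu_t\to0$, the map $\Theta$ converges to $\Lambda_t$ with all derivatives near $\supp\beta_t$, whatever the other $\nu$'s are. Hence $H'_t\to H_t$ with all derivatives, and the support of $H'_t$ lies in any given neighborhood of the support of $H_t$. Choose each $\nu_t$ so small that $H_t'$ also satisfies \eqref{eq:Ht} and is supported outside the given compact set. This gives (iv) and the assertions on $J$ in (ii) and (iii). Moreover, $J-J_0\in W^{j,5}$ for every $j$, and its norms in $\Ccal^{k+1}$ and $W^{k+1,5}$ are $O(\kappa)$.

\smallskip
\noindent{\bf The symplectic form.}
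For a real $2$-form $\sigma$ let $\Pi_J\sigma=\frac12(\sigma-\sigma(J\cdot,J\cdot))$ be its $J$-anti-invariant part, and write $\Pi_0=\Pi_{J_0}$. With respect to the Euclidean metric, the image of $\Pi_0$ consists of self-dual forms, and $\Pi_0$ annihilates $\omega_0$ and all anti-self-dual forms.

Let $\Delta=dd^*+d^*d$ be the Euclidean Hodge Laplacian and put $B=2dd^*\Delta^{-1}$. This is a matrix of second order Riesz transforms, so it commutes with translations and is bounded on every $W^{j,5}$ \cite{St}. The form $B\eta$ is always closed. If $\eta$ is self-dual, then $\Delta\eta=(1+*)dd^*\eta$, so the self-dual part of $B\eta$ is $\eta$. In particular, $\Pi_0B\eta=\eta$ whenever $\eta=\Pi_0\eta$.

We look for $\omega=\omega_0+B\eta$ with $\eta=\Pi_0\eta$. For small $\kappa$ the projection $\Pi_0$ is injective on the image of $\Pi_J$. So $\omega$ is $J$-invariant if and only if $\Pi_0\Pi_J\omega=0$, that is,
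\begin{equation}\label{eq:eta}
\eta+QB\eta=-Q\omega_0,\qquad\text{where}\quad Q=\Pi_0(\Pi_J-\Pi_0).
\end{equation}
The matrix function $Q$ has bounded derivatives of all orders and belongs to every $W^{j,5}$. Its norms in $\Ccal^{k+1}$ and $W^{k+1,5}$ are $O(\kappa)$. For small $\kappa$ the operator $I+QB$ is thus invertible on both $L^5$ and $W^{k+1,5}$, and \eqref{eq:eta} has a solution with $\eta=\Pi_0\eta$ and $\|\eta\|_{W^{k+1,5}}=O(\kappa)$.

If $\eta\in W^{j,5}$, differentiating \eqref{eq:eta} shows that $(I+QB)D^j\eta\in W^{1,5}$. The invertibility on $L^5$ then bounds the difference quotients of $D^j\eta$, so $\eta\in W^{j+1,5}$. Hence $B\eta\in W^{j,5}$ for all $j$. By Sobolev's embedding theorem in $\R^4$, the form $B\eta$ is smooth, tends to zero at infinity with all its derivatives, and has $\Ccal^k$ norm $O(\kappa)$. For small $\kappa$, the closed $J$-invariant form $\omega$ satisfies $\omega(v,Jv)>0$ for $v\neq0$, and (ii) and (iii) hold.
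\end{proof}

\begin{proof}[Proof of Corollary \ref{co:generic}]
Every compact bordered Riemann surface is a region in an open one, and so it lies in the surface $U_{n-1}$ of some record of length $n$. There are countably many records. It is therefore enough to fix one, and to show that the structures $J$ for which $L=\overline U_{n-1}\subset U_n$ has a $J$-holomorphic embedding contain a dense open subset of $\Jcal$.

Structures equal to $J_0$ outside a compact set are dense in $\Jcal$. To see this, write $J=gJ_0g^{-1}$ with $g=\frac12(I-JJ_0)$, and cut off $g-I$ near infinity. Let $J_1$ be such a structure. Lemma \ref{lem:main}, applied to a coordinate disc with $\beta=0$, gives $\gamma\in\Ccal_c^\infty(\C^2)$ and an embedding $F=(z,w)$ which is a $\gamma$-map on a region $K$ with $L\subset K^\circ$. Stretching as in \eqref{eq:stretch}, we may assume that $\gamma$ is as small as desired in any given $\Ccal^j$ norm. After a translation we may assume that $F(K)$ and $\supp\gamma$ are disjoint from the support of $J_1-J_0$. Then $J_*=J_1+(J_\gamma-J_0)\in\Jcal$ is as close as desired to $J_1$, and it equals $J_\gamma$ near $F(K)$.

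For $J$ near $J_*$, the equation for $J$-holomorphic maps near $F$ has the form $\dbar f=A_J(f)\,\overline{\partial f}$, where the matrix $A_J$ depends smoothly on $J$. For $J_*$ it is \eqref{eq:CR} with $\gamma$ in place of $\beta$. Since $F(K)\subset\Omega_\gamma$, its linearization at $F$ is
\[
(u,v)\longmapsto\Big(\dbar u-\big(\gamma_w(F)v+\gamma_{\bar w}(F)\bar v\big)\,d\bar w-\gamma(F)\,\overline{\partial v},\ \ \dbar v\Big),
\]
acting from $\Ccal^{1,1/2}(K)$ to $\Ccal^{0,1/2}(K)$. This operator is triangular with $\dbar$ on the diagonal, and $\dbar$ has a bounded right inverse between these spaces because $K$ is bordered. By the implicit function theorem, every $J\in\Jcal$ close to $J_*$ admits a $J$-holomorphic map of $K$ that is $\Ccal^1$-close to $F$. This map is smooth on $K^\circ$ and embeds $L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} L.~V. Ahlfors, {\em Open Riemann surfaces and extremal problems on compact subregions}, Comment. Math. Helv. {\bf 24} (1950), 100--134.

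\bibitem{AF} A. Alarc\'on and F. Forstneri\v c, {\em Embedded complex curves in the affine plane}, Ann. Mat. Pura Appl. (2024); arXiv:2301.10304.

\bibitem{AL1} A. Alarc\'on and F.~J. L\'opez, {\em Proper holomorphic embeddings of Riemann surfaces with arbitrary topology into $\C^2$}, J. Geom. Anal. {\bf 23} (2013), 1794--1805.

\bibitem{AL2} A. Alarc\'on and F.~J. L\'opez, {\em Proper harmonic embeddings of open Riemann surfaces into $\R^4$}, J. Eur. Math. Soc. (2026), doi:10.4171/JEMS/1782.

\bibitem{BS} H. Behnke and K. Stein, {\em Entwicklung analytischer Funktionen auf Riemannschen Fl\"achen}, Math. Ann. {\bf 120} (1949), 430--461.

\bibitem{BN} S.~R. Bell and R. Narasimhan, {\em Proper holomorphic mappings of complex spaces}, in Several Complex Variables VI, Encyclopaedia Math. Sci. {\bf 69}, Springer, 1990, 1--38.

\bibitem{CF} M. \v Cerne and F. Forstneri\v c, {\em Embedding some bordered Riemann surfaces in the affine plane}, Math. Res. Lett. {\bf 9} (2002), 683--696.

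\bibitem{DW} G.~D. Di Salvo and E.~F. Wold, {\em Proper holomorphic embeddings of complements of large Cantor sets in $\C^2$}, Ark. Mat. {\bf 60} (2022).

\bibitem{Do} S.~K. Donaldson, {\em Two-forms on four-manifolds and elliptic equations}, in Inspired by S.~S. Chern, World Scientific, 2006, 153--172.

\bibitem{Fo} O. Forster, {\em Plongements des vari\'et\'es de Stein}, Comment. Math. Helv. {\bf 45} (1970), 170--184.

\bibitem{FW1} F. Forstneri\v c and E.~F. Wold, {\em Bordered Riemann surfaces in $\C^2$}, J. Math. Pures Appl. {\bf 91} (2009), 100--114.

\bibitem{FW2} F. Forstneri\v c and E.~F. Wold, {\em Embeddings of infinitely connected planar domains into $\C^2$}, Anal. PDE {\bf 6} (2013), 499--514.

\bibitem{GS} J. Globevnik and B. Stens\o nes, {\em Holomorphic embeddings of planar domains into $\C^2$}, Math. Ann. {\bf 303} (1995), 579--597.

\bibitem{GN} R.~C. Gunning and R. Narasimhan, {\em Immersion of open Riemann surfaces}, Math. Ann. {\bf 174} (1967), 103--108.

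\bibitem{Jo} B. J\"oricke, {\em Braids, conformal module and entropy}, arXiv:1412.7000.

\bibitem{KK} V.~M. Kharlamov and Vik.~S. Kulikov, {\em On braid monodromy factorizations}, Izv. Math. {\bf 67} (2003), 499--534.

\bibitem{KP} F. Kutzschebauch and P.-M. Poloni, {\em Embedding Riemann surfaces with isolated punctures into the complex plane}, arXiv:1811.08157.

\bibitem{Or} S.~Yu. Orevkov, {\em Proper analytic embedding of $\mathbb{CP}^1$ minus a Cantor set into $\C^2$}, Russian Math. Surveys {\bf 63} (2008), 168--169.

\bibitem{RR} J.-P. Rosay and W. Rudin, {\em Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. {\bf 310} (1988), 47--86.

\bibitem{Ru} L. Rudolph, {\em Algebraic functions and closed braids}, Topology {\bf 22} (1983), 191--202.

\bibitem{St} E.~M. Stein, {\em Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

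\bibitem{Wo} E.~F. Wold, {\em Embedding subsets of tori properly into $\C^2$}, Ann. Inst. Fourier {\bf 57} (2007), 1537--1555.

\end{thebibliography}

\end{document}
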